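\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{A short derivation of the linear Boltzmann equation\\
for an electron in a phonon field}
\author{Claude}
\date{Autonomous unpublished manuscript}

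\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Erd\H os's theorem that, in the weak coupling limit,
the Wigner distribution of an electron interacting with thermal phonons in
$d\ge3$ dimensions follows the linear Boltzmann equation for all macroscopic
times. The analysis of Feynman graphs is replaced by a dispersive bound for one
collision followed by one reabsorption, and by a local decay estimate for the
interacting dynamics that follows from this bound. The transversality and moment
conditions of the original theorem are not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

An electron in a warm crystal exchanges energy and momentum with the lattice by
emitting and absorbing phonons. If the coupling constant $\la$ is small, such
collisions are separated by times of order $\la^{-2}$, and one expects them to
form a Markov process. In the macroscopic variables
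\[
 (X,T)=(\e x,\e t),\qquad \e=\la^2,
\]
the phase space density of the electron should then solve the linear Boltzmann
equation
\begin{equation}\label{Beq}
 \partial_TF_T(X,V)+\nabla e(V)\cdot\nabla_XF_T(X,V)
 =\int\sigma(V,U)F_T(X,U)\rd U-\sigma_0(V)F_T(X,V).
\end{equation}
Here $e$ is the dispersion relation of the electron, $\sigma(V,U)$ is the rate of
jumps from $U$ to $V$, and $\sigma_0(V)=\int\sigma(U,V)\rd U$.

Erd\H os \cite{E} derived (\ref{Beq}) from the Schr\"odinger equation for every
$T>0$. His proof expands the dynamics to an order that diverges as $\e\to0$ and
classifies the resulting Feynman graphs. We prove the same theorem by operator
estimates that involve only two interaction vertices at a time. No result of
\cite{E} is used.

\subsection{Definitions}

We keep the model and the normalizations of \cite{E}. In $d$-dimensional
integrals the Lebesgue measure is divided by $(2\pi)^{d/2}$, so that
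$\wh f(p)=\int e^{-ip\cdot x}f(x)\rd x$ is unitary. The measure
$\delta(\phi(k))\rd k$ is the corresponding surface measure on $\{\phi=0\}$
divided by $|\nabla\phi|$.

The electron moves in the periodic box
$\Lambda=[-\sqrt{2\pi}L/2,\sqrt{2\pi}L/2]^d$. Its position is $x$, and its
momentum $p=-i\nabla_x$ takes values in
$\Lambda^*=(\sqrt{2\pi}L^{-1}\mathbb Z)^d$. We write
$\int_{\Lambda^*}\rd k=L^{-d}\sum_{k\in\Lambda^*}$ and
$\delta(k)=L^d\,\mathbf 1_{k=0}$ on $\Lambda^*$. The phonon operators obey
$[c_k,c_{k'}^\dagger]=\delta(k-k')$, and the Hamiltonian is
\[
 H_\Lambda=e(p)+\int_{\Lambda^*}\om(k)c_k^\dagger c_k\rd k
 +i\la\int_{\Lambda^*}Q(k)\big[e^{-ik\cdot x}c_k^\dagger-e^{ik\cdot x}c_k\big]\rd k .
\]
The phonons start in the Gibbs state $\gamma_{ph}$ with inverse temperature
$\beta$ and chemical potential $\mu$. This is the gauge invariant quasi-free
state\footnote{If the partition function diverges, as it does for constant $\om$,
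this property defines $\gamma_{ph}$, and the dynamics is taken in its GNS
representation. We use only Wick's rule and (\ref{occ}).} with
\begin{equation}\label{occ}
 \Tr\gamma_{ph}c_k^\dagger c_{k'}=\cN(k)\delta(k-k'),\qquad
 \cN(k)=\big(e^{\beta\om(k)-\mu}-1\big)^{-1}.
\end{equation}
The initial density matrix $\gamma_0$ of the electron may depend on $\e$ and $L$.
At time $t$ the electron is in the state
\[
 \gamma_t=\Tr_{ph}\,e^{-itH_\Lambda}(\gamma_0\otimes\gamma_{ph})e^{itH_\Lambda}.
\]

The Wigner distribution of a density matrix $\gamma$ and its rescaled version are
\[
 W_\gamma(x,v)=\int e^{-iv\cdot y}\gamma\big(x+\tfrac y2,x-\tfrac y2\big)\rd y,
 \qquad W^\e_\gamma(X,V)=\e^{-d}W_\gamma(X/\e,V).
\]
The integral of $W^\e_\gamma$ against a test function
$J(X,V)=\int e^{i\xi\cdot X}\wh J(\xi,V)\rd\xi$ is
\begin{equation}\label{pair}
 \br{J,W^\e_\gamma}=\int\Tr\big[\gamma\,\cO_\xi\big(\wh J(\xi,\cdot)\big)\big]\rd\xi,
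 \qquad \cO_\xi(f):=e^{i\e\xi\cdot x}f(p+\e\xi/2).
\end{equation}
In the box, as in \cite[Section 2.3]{E}, the $\xi$-integral in (\ref{pair}) is
the Riemann sum $(\e L)^{-d}\sum_{\e\xi\in\Lambda^*}$.

\subsection{Assumptions}

Let $\br k=(1+|k|^2)^{1/2}$. We assume the following.
\begin{itemize}
\item[(A1)] The functions $e,\om\in C^3(\R^d)$ are even and nonnegative, and
their second and third derivatives are bounded.
\item[(A2)] There is $c>0$ such that
$\mathrm{Hess}_k\,[e(k+p)\pm\om(k)]\ge c$ for all $p,k$ and both signs.
\item[(A3)] $\inf_k\om(k)>\mu/\beta$.
\item[(A4)] The function $Q\in C^2(\R^d)$ is real and even, and
$|\nabla^\ell Q(k)|\le C\br k^{-2d}$ for $\ell\le2$.
\item[(A5)] The limit $F_0=\lim_{\e\to0}\lim_{L\to\infty}W^\e_{\gamma_0}$ exists
weakly, that is, when tested against $\cS(\R^{2d})$.
\end{itemize}
Adding the two inequalities in (A2) gives $\mathrm{Hess}\,e\ge c$.

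All five conditions are among the hypotheses of \cite[Section 1.2]{E}, where (A1)
and (A4) appear in stronger forms. In (A5) we have displayed the limit
$L\to\infty$, which \cite{E} takes before all others and suppresses in the
notation for the initial state. For example, if $\gamma_0$ is the normalized
restriction to $\Lambda$ of a density matrix on $L^2(\R^d)$, then by Poisson
summation the inner limit is the rescaled Wigner distribution of that density
matrix.

\subsection{Main Theorem}

\begin{theorem}\label{thm}
Let $d\ge3$ and $\la=\sqrt\e$, and assume {\rm(A1)--(A5)}. Then for every $T>0$
and $J\in\cS(\R^{2d})$,
\[
 \lim_{\e\to0}\lim_{L\to\infty}\br{J,W^\e_{\gamma_{T/\e}}}=\br{J,F_T},
\]
where $F_T$ solves (\ref{Beq}) with initial datum $F_0$ and collision kernel
\begin{equation}\label{kernel}
\begin{split}
 \sigma(V,U)=2\pi|Q(U-V)|^2\Big\{&\big(\cN(U-V)+1\big)\,
   \delta\big(e(V)-e(U)+\om(U-V)\big)\\
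 &+\cN(U-V)\,\delta\big(e(V)-e(U)-\om(U-V)\big)\Big\}.
\end{split}
\end{equation}
\end{theorem}

We shall see that $F_0$ is a finite measure and that $\sigma_0$ is bounded. Hence
(\ref{Beq}) has a unique mild solution among finite measures, given by the usual
series in the number of collisions.

\medskip
{\it Remark 1.} Theorem \ref{thm} contains Theorem 1.1 of \cite{E}. That theorem
also assumes a transversality condition on pairs of energy shells and a bound on
the moment of order $3d+12$ of the initial momentum.

\medskip
{\it Remark 2.} For a static random potential, the kinetic limit was obtained by
Spohn \cite{S} for short times and by Erd\H os and Yau \cite{EY} for all times.
The graph method was carried beyond the kinetic scale in \cite{ESY}; see
\cite{BC} for a recent account of its combinatorics. Hern\'andez \cite{H1}
reached such times through a geometric classification of scattering paths. Black,
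Drogin and Hern\'andez \cite{BDH} bounded the Dyson series without graphs, using
dispersive estimates and the noncommutative Khintchine inequality, with a
logarithmic loss at the kinetic scale; see \cite{H2} for the further development
of this approach. Breteaux \cite{B} gave a Fock space derivation in which the
Gaussian field is renewed at short time intervals. For the phonon model we know
of no proof other than that of \cite{E}. Unlike \cite{ESY,H1}, we say nothing
about times beyond the kinetic scale.

\medskip
{\it Remark 3.} In \cite{E} the remainder of the expansion is estimated by
unitarity, which loses a power of $t$. To make up for this loss one expands to
order $N\sim\log t/\log\log t$, and must then gain high powers of $t$ from all
but $C^N$ of the $N!$ pairings. The main new point here is the local decay
estimate (\ref{apriori}), which removes the loss and allows us to keep $N$ fixed
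as $\e\to0$. The second point is that all recollisions are controlled by the one
inequality (\ref{exch}). The Boltzmann equation then follows by differentiating
in time, so crossing, nested and ladder graphs never have to be evaluated. Wick's
rule is used only at fixed $\e$, to remove the box.

\medskip
{\it Remark 4.} Several ingredients are borrowed. The doubling of the phonon
modes is due to Araki and Woods \cite{AW}. The free estimate (\ref{kato}) and its
perturbation by Duhamel's formula belong to Kato's theory of smooth operators
\cite{K}; (\ref{kato}) is also a Fock space analogue of the square root
cancellation in \cite{BDH}. Estimating a generator sector by sector, with
constants growing in the degree, is familiar from interacting particle systems
\cite{SVY}. Our main term corresponds to the non-repetitive terms with
renormalized propagator in \cite{ESY}. The treatment of an integrable memory
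kernel in Section \ref{sec:reabs} follows Davies \cite{D}. The scalar bound
(\ref{Theta}) appears in \cite[Lemma 4.1]{E}, and the formulation of the limit in
terms of averaged Heisenberg observables is as in \cite{H1}.

\medskip
{\it Convention.} We take $0<\e\le1$. Constants $C$ depend only on
$d,e,\om,Q,\beta,\mu$, and further dependences are shown by subscripts. Scalar
products are antilinear in the first argument. The space $C_0$ consists of the
continuous functions on $\R^d$ that vanish at infinity, and $C^2_b$ of the $C^2$
functions with $\|f\|_{C^2}=\max_{\ell\le2}\|\nabla^\ell f\|_\infty<\infty$.

\section{Structure of the proof}

\subsection{The model in infinite volume}

Let $\ka=(k,\nu)\in\R^d\times\{\pm1\}$ and $\int\rd\ka=\sum_\nu\int\rd k$. Put
\[
 M(\ka)=Q(k)^2\Big(\cN(k)+\frac{1+\nu}2\Big),\qquad g=\sqrt M .
\]
By (A1) and (A3) we have $|\nabla^\ell\cN|\le C\br k^\ell$ for $\ell\le2$.
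Therefore
\begin{equation}\label{Mdec}
 g(\ka)+|\nabla_k^\ell M(\ka)|\le C\br k^{-2d},\qquad \ell\le2 .
\end{equation}

Let $\cH_n$ be the space of square integrable functions
$\chi(p;\ka_1,\dots,\ka_n)$ that are symmetric in the $\ka_j$, where $p\in\R^d$
is the electron momentum. Let $\cH=\bigoplus_{n\ge0}\cH_n$, and let $\Pi_n$ be
the projection onto $\cH_n$. Define
\[
 H=H_0+\la(A+A^*),\qquad A=\int g(\ka)e^{ik\cdot x}a_\ka\rd\ka ,
\]
where $H_0$ is multiplication by $e(p)+\sum_j\nu_j\om(k_j)$ and $a_\ka$ is the
annihilation operator. Explicitly, $A=0$ on $\cH_0$, while
$A:\cH_n\to\cH_{n-1}$ and $A^*:\cH_{n-1}\to\cH_n$ are given by
\begin{align}
 (A\chi)(p;\ka_1,\dots,\ka_{n-1})
  &=\sqrt n\int g(\ka)\,\chi(p-k;\ka,\ka_1,\dots,\ka_{n-1})\rd\ka,\label{A}\\
 (A^*\chi)(p;\ka_1,\dots,\ka_n)
  &=\frac1{\sqrt n}\sum_{j=1}^ng(\ka_j)\,\chi\big(p+k_j;(\ka_i)_{i\ne j}\big).
  \label{Astar}
\end{align}
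The operator $A$ commutes with functions of $x$, and $\|A\Pi_n\|\le C\sqrt n$.

A quantum with $\nu=1$ records an emitted phonon, and a quantum with $\nu=-1$
records a phonon taken from the heat bath. Thus $A^*$ produces both kinds of
collision. The operator $A$ undoes an earlier collision, and we call this a
\emph{reabsorption}.

The operator $H$ is essentially self-adjoint on finite sums of vectors from the
spaces $\cH_n\cap\mathrm{Dom}(H_0)$, by Carleman's argument for Jacobi matrices.
Indeed, let $H^*\chi=\pm i\chi$ and $\chi_n=\Pi_n\chi$. Pairing this equation with
$\sum_{n\le m}\chi_n$ and taking imaginary parts gives
$\sum_{n\le m}\|\chi_n\|^2\le C\sqrt{m+1}\,\|\chi_m\|\|\chi_{m+1}\|$. The right
side has lower limit zero, so $\chi=0$.

For any $\chi\in\cH$, the components $\chi_n(t)=\Pi_ne^{-itH}\chi$ satisfy
\begin{equation}\label{exact}
 \partial_t\chi_n=-iH_0\chi_n-i\la A^*\chi_{n-1}-i\la A\chi_{n+1},
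 \qquad\chi_{-1}=0 .
\end{equation}
Such equations are understood in the interaction picture: $e^{itH_0}\chi_n(t)$ is
continuously differentiable, because $A$ and $A^*$ are bounded on each sector.
All time derivatives of scalar products below are computed in this picture.

From now on $\psi$ denotes an arbitrary unit vector in $\cH_0=L^2(\R^d)$, and
\[
 \Psi(t)=e^{-itH}\psi .
\]
We write $o(1)$ for a quantity that tends to zero as $\e\to0$, uniformly in
$\psi$ and in $0\le t\le T/\e$, with all other parameters fixed.

\subsection{The damped expansion}

The change of energy in a collision is
$\Delta(p,\ka)=e(p-k)+\nu\om(k)-e(p)$. For $f\in C_b^2$ and $u\in\R$ let
\begin{gather*}
 f_{u,\ka}(p)=f(p-k)e^{-iu\Delta(p,\ka)},\\
 \Theta_f(u,p)=\int M(\ka)f_{u,\ka}(p)\rd\ka,\qquad
 \Upsilon_f(p)=\int_0^\infty\Theta_f(u,p)\rd u .
\end{gather*}
We show in Lemma \ref{lem:basic} that $\Upsilon_1$, the case $f\equiv1$, is
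bounded and uniformly continuous, and that $2\re\Upsilon_1=\sigma_0\ge0$. Let $D$
be the convolution of $\Upsilon_1$ with a smooth, compactly supported probability
density, rescaled to width $\e^{1/8}$. Then
\begin{equation}\label{D}
 \re D\ge0,\qquad\|D-\Upsilon_1\|_\infty=o(1),\qquad
 \|\nabla^\ell D\|_\infty\le C\e^{-\ell/8}\quad(\ell\le2).
\end{equation}

We approximate (\ref{exact}) by replacing the reabsorption term with the damping
$D=D(p)$:
\begin{equation}\label{damped}
 \partial_t\ph_n=-iH_0\ph_n-i\la A^*\ph_{n-1}-\e D\ph_n,\qquad\ph_{-1}=0,
\end{equation}
with $\ph_0(0)=\psi$ and $\ph_n(0)=0$ for $n\ge1$. This system is triangular, and
its solution is
\begin{equation}\label{phi}
 \ph_0(t)=e^{-\e tD}e^{-itH_0}\psi,\qquad
 \ph_n(t)=-i\la\int_0^te^{-\e uD}e^{-iuH_0}A^*\ph_{n-1}(t-u)\rd u\in\cH_n .
\end{equation}
Our main term is $\ph^N=\sum_{n=0}^N\ph_n$. It approximates the wave function in
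norm.

\begin{proposition}\label{prop:norm}
For every $T>0$,
\[
 \lim_{N\to\infty}\limsup_{\e\to0}\ \sup_\psi\sup_{0\le t\le T/\e}
 \Big(\|\Psi(t)-\ph^N(t)\|+\|\ph_N(t)\|\Big)=0 .
\]
\end{proposition}

\subsection{Evolution of observables}

Let $\cB$ be the Banach space of functions $J(X,V)$ such that
$\br\xi^{d+1}\wh J(\xi,V)$ is continuous and vanishes at infinity in $\R^{2d}$,
with norm $\|J\|_\cB=\sup\br\xi^{d+1}|\wh J|$. The Schwartz space is dense in
$\cB$. Put $\|J\|_*=\int\sup_V|\wh J(\xi,V)|\rd\xi$, so that
$\|J\|_\infty\le\|J\|_*\le C\|J\|_\cB$. Formula (\ref{pair}) makes sense for
$J\in\cB$. Since $\|\cO_\xi(f)\|\le\|f\|_\infty$, with equality in infinite
volume, any density matrices $\gamma$ in the boxes satisfy
\begin{equation}\label{Wbound}
 |\br{J,W^\e_\gamma}|\le C\|J\|_\cB\quad(\e L\ge1),\qquad
 \limsup_{L\to\infty}|\br{J,W^\e_\gamma}|\le\|J\|_* .
\end{equation}

The next lemma identifies $H$ as the thermodynamic limit of the original model.
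It concerns fixed $\e$ and $t$, and is proved in Appendix \ref{app:thermo}.

\begin{lemma}\label{lem:thermo}
Fix $\e$. There are linear contractions $Z^\xi_t$ on $C_0$, strongly continuous in
$t\ge0$, such that for all $\psi$ and $f\in C_0$
\begin{equation}\label{Z}
 \br{\Psi(t),\cO_\xi(f)\Psi(t)}=\br{\psi,\cO_\xi(Z_t^\xi f)\psi}.
\end{equation}
For $J\in\cB$, the formula $\wh{Z_tJ}(\xi,\cdot)=Z^\xi_t\wh J(\xi,\cdot)$ defines
an element $Z_tJ\in\cB$, and
\begin{equation}\label{thermo}
 \lim_{L\to\infty}\big|\br{J,W^\e_{\gamma_t}}-\br{Z_tJ,W^\e_{\gamma_0}}\big|=0 .
\end{equation}
\end{lemma}

We now define the classical counterpart of $Z_t^\xi$. Let
\[
 \cG f(V)=\int\sigma(U,V)f(U)\rd U,\qquad\cC=\cG-\sigma_0,\qquad
 R^\xi_Tf=e^{iT\xi\cdot\nabla e}f .
\]
By Lemma \ref{lem:basic}, $\cC$ is bounded on $C_0$. Hence the equation
\begin{equation}\label{P}
 P^\xi_Tf=R^\xi_Tf+\int_0^TP^\xi_S\,\cC R^\xi_{T-S}f\rd S,\qquad f\in C_0,
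\end{equation}
is solved by iteration, and $\|P^\xi_T\|\le e^{CT}$. The same series converges in
$\cB$, so $\wh{J_T}(\xi,\cdot)=P^\xi_T\wh J(\xi,\cdot)$ defines $J_T\in\cB$ for
$J\in\cB$. Term by term, this series is the adjoint of the collision series for
(\ref{Beq}). Thus $\br{J,F_T}=\br{J_T,F_0}$ for every finite measure $F_0$.

\begin{proposition}\label{prop:obs}
For all $\xi\in\R^d$, $T\ge0$ and $f\in C_0$, we have
$\|Z^\xi_{T/\e}f-P^\xi_Tf\|_\infty\to0$ as $\e\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
We first recall why $F_0$ is a positive measure of mass at most one (see also
\cite{LP}). For $J\in\cS$ let $\cO(J)=\int\cO_\xi(\wh J(\xi,\cdot))\rd\xi$ be the
operator in (\ref{pair}). The identities $\cO_\xi(f)^*=\cO_{-\xi}(\bar f)$ and
\[
 \cO_\xi(f)\cO_{\xi'}(h)
 =\cO_{\xi+\xi'}\big(f(\cdot+\e\xi'/2)\,h(\cdot-\e\xi/2)\big)
\]
give $\limsup_{L\to\infty}\|\cO(J)^*\cO(J)-\cO(|J|^2)\|\le C_J\e$. Hence
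$\br{|J|^2,F_0}\ge0$, and $F_0$ is positive. The bound on the mass follows from
(\ref{Wbound}) with $J=e^{-a(X^2+V^2)}$ and $a\to0$, since $\|J\|_*=1$.

By (\ref{Wbound}) and density, both limits in (A5) now extend to test functions
in $\cB$. By (\ref{thermo}), the limit
$\lim_L\br{J,W^\e_{\gamma_{T/\e}}}$ exists and equals
$\lim_L\br{Z_{T/\e}J,W^\e_{\gamma_0}}$. Therefore
\[
 \Big|\lim_{L\to\infty}\br{J,W^\e_{\gamma_{T/\e}}}
   -\lim_{L\to\infty}\br{J_T,W^\e_{\gamma_0}}\Big|\le\|Z_{T/\e}J-J_T\|_* .
\]
As $\e\to0$, the right side vanishes by Proposition \ref{prop:obs} and dominated
convergence in $\xi$. The second term on the left tends to
$\br{J_T,F_0}=\br{J,F_T}$.
\end{proof}

Proposition \ref{prop:norm} is proved in Sections
\ref{sec:main}--\ref{sec:reabs}, and Proposition \ref{prop:obs} in Section
\ref{sec:wigner}.

\section{The Main Lemma and the error estimate}\label{sec:main}

\begin{lemma}[Main Lemma]\label{lem:main}
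{\rm(a)} For all $\chi\in\cH$, $n\ge1$ and $t\ge0$,
\begin{equation}\label{apriori}
 \int_0^t\|A\Pi_ne^{-isH}\chi\|^2\rd s\le Cn(1+n\e t)\|\chi\|^2 .
\end{equation}
{\rm(b)} For all $n\ge0$, $f\in C_b^2$ and $0\le t\le T/\e$, we have
$\|\ph_n(t)\|\le C_{n,T}$ and
\begin{equation}\label{reabs}
 \big\|i\la^{-1}Af(p)\ph_n(t)-\Upsilon_f(p)\ph_{n-1}(t)\big\|
 \le C_{n,T}\|f\|_{C^2}\,r(t),
\end{equation}
where $r(t)=\la^{1/16}+\br t^{-1/2}$.
\end{lemma}

The trivial bound in (\ref{apriori}) is $Cnt\|\chi\|^2$, so part (a) gains a
factor $\e$ at kinetic times. Part (b) says that, to leading order, only the most
recently created quantum is reabsorbed. Note that
$\e\int_0^{T/\e}r(t)\rd t=o(1)$.

\begin{proof}[Proof of Proposition \ref{prop:norm}]
By (\ref{damped}) and $\re D\ge0$, we have $\|\ph_0(t)\|\le1$ and
\begin{equation}\label{mass}
 \partial_t\|\ph_n\|^2\le2\la\|A\ph_n\|\,\|\ph_{n-1}\| .
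\end{equation}
Insert (\ref{reabs}) with $f=1$. With $K=2\|\Upsilon_1\|_\infty$ this gives
$\|\ph_n(t)\|^2\le K\e\int_0^t\|\ph_{n-1}(s)\|^2\rd s+o(1)$ for $n\ge1$. By
induction, $\|\ph_n(t)\|^2\le(K\e t)^n/n!+o(1)$. In particular,
\begin{equation}\label{factorial}
 m_N:=\sup_{0\le t\le T/\e}\|\ph_N(t)\|\le\Big(\frac{(KT)^N}{N!}\Big)^{1/2}+o(1).
\end{equation}

Let $\chi\in\cH$ be a unit vector and $\chi(s)=e^{-isH}\chi$. The scalar product
$\br{\chi(s),\Psi(s)}$ is constant, so (\ref{exact}) and (\ref{damped}) give
\begin{equation}\label{defect}
\begin{split}
 \partial_s\br{\chi(s),\ph^N(s)-\Psi(s)}
 ={}&\e\sum_{n=1}^N\br{\chi(s),\,i\la^{-1}A\ph_n-D\ph_{n-1}}\\
 &-\e\br{\chi(s),D\ph_N}+i\la\br{A\Pi_{N+1}\chi(s),\ph_N}.
\end{split}
\end{equation}
Integrate from $0$ to $t\le T/\e$, recalling that $\ph^N(0)=\Psi(0)$. The sum
contributes $o(1)$, by (\ref{reabs}) and (\ref{D}). The second term contributes at
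most $CTm_N$. By the Schwarz inequality and (\ref{apriori}), the last term
contributes at most
\[
 \la\sqrt t\,m_N\big[C(N+1)\big(1+(N+1)T\big)\big]^{1/2}\le C_T(N+1)m_N .
\]
Since $\chi(t)$ is an arbitrary unit vector,
$\|\ph^N(t)-\Psi(t)\|\le C_T(N+1)m_N+o(1)$. Now apply (\ref{factorial}).
\end{proof}

\section{Formulas}

\subsection{Estimates of the basic functions}

We need one oscillatory integral estimate. It is standard, and a proof is given in
Appendix \ref{app:phase}.

\begin{lemma}\label{lem:phase}
Let $d\ge3$. Let $\phi\in C^3(\R^d)$ be real, with $\mathrm{Hess}\,\phi\ge c>0$
and $|\nabla^2\phi|+|\nabla^3\phi|\le c'$. Let $a\in C^2(\R^d)$ satisfy
$|\nabla^\ell a(k)|\le\br k^{-2d}$ for $\ell\le2$. Then
\[
 \Big|\int e^{-iu\phi(k)}a(k)\rd k\Big|\le C_{c,c'}\br u^{-3/2},\qquad u\in\R .
\]
\end{lemma}

\begin{lemma}\label{lem:basic}
If $\|f\|_{C^2}\le1$, then
\begin{gather}
 \|f_{u,\ka}\|_{C^2}\le C\br u^2\br k^2,\label{fuk}\\
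 |\Theta_f(u,p)|\le C\br u^{-3/2},\label{Theta}\\
 |\Upsilon_f(p)|\le C,\qquad|\Upsilon_f(p)-\Upsilon_f(p')|\le C|p-p'|^{1/7},
 \label{Ups}\\
 \Upsilon_f+\overline{\Upsilon_{\bar f}}=\cG f .\label{golden}
\end{gather}
In particular, $\sigma_0=2\re\Upsilon_1$ is bounded and uniformly continuous. The
operators $\cG$ and $\cC$ are bounded on $C_0$.
\end{lemma}

\begin{proof}
By (A1), $|\nabla_p\Delta|\le C|k|$ and $|\nabla_p^2\Delta|\le C$, which gives
(\ref{fuk}). For (\ref{Theta}), fix $p$ and $\nu$ and apply Lemma \ref{lem:phase}
to $\phi(k)=\Delta(p,\ka)$ and $a(k)=M(\ka)f(p-k)$, using (A1), (A2) and
(\ref{Mdec}). Hence $\Upsilon_f$ is bounded. By (\ref{fuk}) and (\ref{Theta}),
\[
 |\Upsilon_f(p)-\Upsilon_f(p')|
 \le C\int_0^\infty\min\big\{\br u^2|p-p'|,\br u^{-3/2}\big\}\rd u
 \le C|p-p'|^{1/7}.
\]

The left side of (\ref{golden}) is $\int_\R\Theta_f(u,p)\rd u$. With $\phi$ and
$a$ as above, the coarea formula gives
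\[
 \int e^{-iu\phi}a\rd k=\int_\R e^{-iuE}h(E)\rd E,\qquad
 h(E)=\int a\,\delta(\phi-E)\rd k .
\]
The function $h$ is continuous. Indeed, it vanishes for $E\le\min\phi$, the higher
level sets are compact and regular, and uniform convexity gives
$h(E)=O((E-\min\phi)^{(d-2)/2})$ near the minimum. By Fourier inversion the
$u$-integral equals $2\pi h(0)$. Summing over $\nu$ and substituting $U=p-k$, we
obtain (\ref{golden}) with the kernel (\ref{kernel}).

If $f\in C^2$ has compact support, then $\Theta_f(u,p)\to0$ as $p\to\infty$, so
$\cG f\in C_0$ by dominated convergence. Since
$|\cG f|\le\sigma_0\|f\|_\infty$, the last claim follows by density.
\end{proof}

\subsection{One collision followed by one reabsorption}

Both parts of the Main Lemma rest on the operator
\[
 B_f(u)=Af(p)\,e^{-iuH_0}A^*e^{iuH_0},
\]
which maps each $\cH_n$ into itself.

\begin{lemma}\label{lem:B}
For $n\ge0$, $\chi\in\cH_n$, $f\in C^2_b$ and $u\in\R$,
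\begin{align}
 \|B_f(u)\chi\|&\le C(n+1)\br u^{-3/2}\|f\|_{C^2}\|\chi\|,\label{disp}\\
 \big\|\big(B_f(u)-\Theta_f(u,p)\big)\chi\big\|^2
  &\le n\int M(\ka)\,\|Af_{u,\ka}(p)\chi\|^2\rd\ka .\label{exch}
\end{align}
\end{lemma}

\begin{proof}
The operator $f(p)e^{-iuH_0}A^*e^{iuH_0}$ is obtained from (\ref{Astar}) by
multiplying the $j$-th summand by $f_{u,\ka_j}(p+k_j)$. Applying (\ref{A}) to the
$n+1$ summands, we find
\[
 B_f(u)\chi=\Theta_f(u,p)\chi+\sum_{j=1}^nY_j\chi .
\]
In the first term the new quantum is removed again. In $Y_j\chi$ it remains, in
the $j$-th place, and an old quantum is removed. The functions $Y_j\chi$ differ
only by permutations of the variables. Suppressing $\ka_2,\dots,\ka_n$, we have
\begin{equation}\label{Y}
 (Y_1\chi)(q-k';\ka')
 =g(\ka')\int g(\ka)f_{u,\ka'}(q-k)\,\chi(q-k;\ka)\rd\ka,\qquad q\in\R^d .
\end{equation}
The right side equals $n^{-1/2}g(\ka')\big(Af_{u,\ka'}(p)\chi\big)(q)$. Hence
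\[
 \|Y_1\chi\|^2=\frac1n\int M(\ka')\|Af_{u,\ka'}(p)\chi\|^2\rd\ka',
\]
and (\ref{exch}) follows from the triangle inequality.

For fixed $q$, the right side of (\ref{Y}) is an integral operator on
$L^2(\mathrm d\ka)$, applied to $\ka\mapsto\chi(q-k;\ka)$. In view of
(\ref{Theta}), the bound (\ref{disp}) follows if this operator has norm at most
$C\br u^{-3/2}\|f\|_{C^2}$, uniformly in $q$. Apart from the unimodular factors
$e^{iue(q-k)}$ and $e^{-iu\nu'\om(k')}$, its kernel is
\[
 g(\ka')g(\ka)\br{k+k'}^{2d}\,h(k+k'),\qquad
 h(y)=\br y^{-2d}f(q-y)e^{-iue(q-y)} .
\]
Expand the polynomial $\br{k+k'}^{2d}$ into monomials. By (\ref{Mdec}), the
functions $k^\alpha g(\ka)$ with $|\alpha|\le2d$ are bounded. It remains to
estimate the operator with kernel $h(k+k')$. This is a reflection followed by a
convolution, so its norm is $\sup_z|\wh h(z)|$. For $u\ne0$, Lemma
\ref{lem:phase} with $\phi(y)=e(q-y)+z\cdot y/u$ gives
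$|\wh h(z)|\le C\br u^{-3/2}\|f\|_{C^2}$, uniformly in $q$ and $z$. For $u=0$ this
bound is trivial.
\end{proof}

\section{A priori bound}

In this section we prove part (a) of the Main Lemma, starting with the free
dynamics. For continuous, compactly supported $F:\R\to\cH_{n-1}$, the bound
(\ref{disp}) with $f=1$ and Young's inequality give
\[
 \Big\|\int_\R e^{isH_0}A^*F(s)\rd s\Big\|^2
 =\iint\br{F(s),Ae^{-i(s-s')H_0}A^*F(s')}\rd s\rd s'
 \le Cn\int_\R\|F(s)\|^2\rd s .
\]
By duality,
\begin{equation}\label{kato}
 \int_\R\|Ae^{-isH_0}\eta\|^2\rd s\le Cn\|\eta\|^2,\qquad\eta\in\cH_n .
\end{equation}

We transfer this estimate to $H$ on time intervals that shrink with $n$. Let
$\tau_n=\theta/(n\e)$, where $\theta\in(0,1]$ will be chosen below, and put
\[
 b_n=\sup_{\|\chi\|=1}\Big(\int_0^{\tau_n}\|A\Pi_ne^{-isH}\chi\|^2\rd s\Big)^{1/2},
 \qquad n\ge1 .
\]
Since $e^{-isH}$ is a unitary group, $b_n$ does not change if $[0,\tau_n]$ is
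replaced by another interval of the same length. Also
\begin{equation}\label{btriv}
 b_n\le C\sqrt{n\tau_n}\le C/\la\qquad\text{for all }n .
\end{equation}

Let $\|\chi\|=1$ and $\chi_n(s)=\Pi_ne^{-isH}\chi$, so that $\|\chi_n(s)\|\le1$.
By (\ref{exact}),
\begin{align*}
 A\chi_n(s)=Ae^{-isH_0}\chi_n(0)
 &-i\la\int_0^sAe^{-i(s-s')H_0}A^*\chi_{n-1}(s')\rd s'\\
 &-i\la\int_0^sAe^{-i(s-s')H_0}A\chi_{n+1}(s')\rd s' .
\end{align*}
We estimate the three terms in $L^2([0,\tau_n];\cH)$. The first is at most
$C\sqrt n$, by (\ref{kato}). The second is at most $C\la n$ for each $s$, by
(\ref{disp}), so its $L^2$ norm is at most $C\la n\sqrt{\tau_n}\le C\sqrt n$. For
the third we use Minkowski's inequality in $s'$ and (\ref{kato}) with
$\eta=A\chi_{n+1}(s')$. This gives the bound
\[
 C\la\sqrt n\int_0^{\tau_n}\|A\chi_{n+1}(s')\|\rd s'
 \le C\la\sqrt{n\tau_n}\,\sqrt2\,b_{n+1}=C\sqrt{2\theta}\,b_{n+1},
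\]
where we used the Schwarz inequality and $\tau_n\le2\tau_{n+1}$. Choose $\theta$,
independently of $n$ and $\e$, so that $C\sqrt{2\theta}\le\frac12$. Then
\[
 b_n\le C\sqrt n+\tfrac12b_{n+1}.
\]
We iterate this inequality at fixed $\e$. The remainder $2^{-j}b_{n+j}$ tends to
zero by (\ref{btriv}), so
\[
 b_n\le C\sum_{j\ge0}2^{-j}\sqrt{n+j}\le C\sqrt n .
\]
Covering $[0,t]$ by at most $1+t/\tau_n$ intervals of length $\tau_n$ proves
(\ref{apriori}). \qed

\section{Reabsorption}\label{sec:reabs}

In this section we prove part (b) of the Main Lemma. We may assume that
$\|f\|_{C^2}\le1$. Let $0\le u\le t\le T/\e$. By (\ref{D}),
\begin{equation}\label{expD}
 \|e^{-\e uD}\|_{C^2}\le C_T(1+\e^{3/4}u)\le C_T\br u^{1/4}.
\end{equation}
For $n\ge1$, formula (\ref{phi}) gives
\begin{equation}\label{I}
 i\la^{-1}Af(p)\ph_n(t)=\int_0^tI(u)\rd u,\qquad
 I(u)=B_{fe^{-\e uD}}(u)\,e^{-iuH_0}\ph_{n-1}(t-u).
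\end{equation}
By (\ref{disp}) and (\ref{expD}),
\begin{equation}\label{Idec}
 \|I(u)\|\le C_{n,T}\br u^{-5/4}\|\ph_{n-1}(t-u)\| .
\end{equation}

We first show by induction on $n$ that
\begin{equation}\label{rough}
 \|Ah(p)\ph_n(t)\|\le C_{n,T}\la\|h\|_{C^2}\quad(h\in C_b^2),\qquad
 \|\ph_n(t)\|\le C_{n,T}.
\end{equation}
This is clear for $n=0$. If it holds for $n-1$, then the first bound for $n$
follows from (\ref{I}) and (\ref{Idec}). The second follows by integrating
(\ref{mass}), since $\la^2t\le T$.

For $n=0$ the left side of (\ref{reabs}) vanishes. For $n\ge1$ we simplify $I(u)$
in three steps.
\begin{enumerate}
\item Replace $e^{-\e uD}$ by $1$. This costs at most $C_{n,T}\e u$, because
$B_h(u)$ is linear in $h$ and has norm at most $Cn\|h\|_\infty$ on $\cH_{n-1}$.
\item Replace $e^{-iuH_0}\ph_{n-1}(t-u)$ by $\ph_{n-1}(t)$. This costs at most
$C_{n,T}\la u$, because the derivative of $e^{isH_0}\ph_{n-1}(s)$ is bounded by
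$C_{n,T}\la$ according to (\ref{damped}).
\item Replace $B_f(u)$ by $\Theta_f(u,p)$. By (\ref{exch}), then (\ref{rough})
with $h=f_{u,\ka}$, and then (\ref{fuk}), the square of the error is at most
\[
 (n-1)\int M(\ka)\|Af_{u,\ka}(p)\ph_{n-1}(t)\|^2\rd\ka
 \le C_{n,T}\la^2\br u^4\int M(\ka)\br k^4\rd\ka .
\]
The last integral is finite, since $M=g^2\le C\br k^{-4d}$.
\end{enumerate}
Together with (\ref{Idec}) and (\ref{Theta}), these estimates give
\[
 \|I(u)-\Theta_f(u,p)\ph_{n-1}(t)\|
 \le C_{n,T}\min\big\{\la\br u^2,\br u^{-5/4}\big\}.
\]
Splitting at $u=\la^{-1/4}$ shows that the integral of the right side is at most
$C_{n,T}\la^{1/16}$. Finally,
$\int_t^\infty|\Theta_f(u,p)|\rd u\le C\br t^{-1/2}$. This proves (\ref{reabs})
and completes the proof of the Main Lemma. \qed

\section{The Wigner transform of the main term}\label{sec:wigner}

We now prove Proposition \ref{prop:obs}. Fix $\xi$ and drop it from the notation.
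Fix $T$, and assume first that $f\in C^2$ has compact support. For
$0\le t\le T/\e$ put
\[
 h=h_t=R_{T-\e t}f,\qquad w_n(t)=\br{\ph_n(t),\cO(h_t)\ph_n(t)} .
\]
The functions $h_t$ have a common compact support and are bounded in $C^2_b$,
uniformly in $t$ and $\e$. By (\ref{damped}),
\begin{equation}\label{wdot}
\begin{split}
 \e^{-1}\partial_tw_n={}&
 \e^{-1}\br{\ph_n,\big(\cO(\partial_th)+i[e(p),\cO(h)]\big)\ph_n}\\
 &-\br{\ph_n,\big(\overline D\,\cO(h)+\cO(h)D\big)\ph_n}\\
 &+\br{\ph_{n-1},\,i\la^{-1}A\cO(h)\ph_n}
  +\br{i\la^{-1}A\cO(h)^*\ph_n,\,\ph_{n-1}} .
\end{split}
\end{equation}

The first line of (\ref{wdot}) is $O(\e)$ by Taylor's formula, because
\[
 \partial_th=-i\e(\xi\cdot\nabla e)h,\qquad
 [e(p),\cO(h)]=\cO\big(\{e(\cdot+\e\xi/2)-e(\cdot-\e\xi/2)\}h\big).
\]

Let $E=e^{i\e\xi\cdot x}$. If $b$ is bounded and uniformly continuous, then
$Eb(p)$, $b(p)E$ and $\cO(b)$ differ by $o(1)$ in operator norm, at a rate that
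depends only on the modulus of continuity of $b$. By (\ref{D}) and Lemma
\ref{lem:basic}, the second line of (\ref{wdot}) therefore equals
$-\br{\ph_n,\cO(\sigma_0h)\ph_n}+o(1)$.

In the third line we write $\cO(h)=Eh(p)+O(\e)$ and
$\cO(h)^*=E^*\bar h(p)+O(\e)$. The errors contribute $O(\la)$. Since $A$ commutes
with $E$ and $E^*$, we can apply (\ref{reabs}) to $h$ and to $\bar h$. Up to
$O(r(t))$, the third line is
\[
 \br{\ph_{n-1},\big(E\,\Upsilon_h(p)+\overline{\Upsilon_{\bar h}}(p)E\big)\ph_{n-1}}
 =\br{\ph_{n-1},\cO(\cG h)\ph_{n-1}}+o(1),
\]
where we used (\ref{Ups}) and (\ref{golden}). Thus the second line gives the loss
term of the Boltzmann equation, and the third line gives the gain term.

Sum (\ref{wdot}) over $n\le N$ and integrate in time. Since the operators
$\cO(\cdot)$ preserve each $\cH_n$, we obtain
\begin{multline*}
 \br{\ph^N(T/\e),\cO(f)\ph^N(T/\e)}-\br{\psi,\cO(R_Tf)\psi}\\
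 =\e\int_0^{T/\e}\Big[\br{\ph^N,\cO(\cC h_t)\ph^N}
   -\br{\ph_N,\cO(\cG h_t)\ph_N}\Big]\rd t+o(1).
\end{multline*}
By Proposition \ref{prop:norm} we may replace $\ph^N$ by $\Psi$ and drop the term
with $\ph_N$. The error vanishes, uniformly in $\psi$, when $\e\to0$ and then
$N\to\infty$. By (\ref{Z}), this means that
$\sup_\psi|\br{\psi,\cO(\rho_\e)\psi}|\to0$, where
\begin{equation}\label{rho}
 \rho_\e=Z_{T/\e}f-R_Tf-\int_0^TZ_{S/\e}\,\cC R_{T-S}f\rd S .
\end{equation}
By polarization,
$\|\rho_\e\|_\infty=\|\cO(\rho_\e)\|\le2\sup_\psi|\br{\psi,\cO(\rho_\e)\psi}|$.
Hence $\|\rho_\e\|_\infty\to0$. Since the $Z_t$ are contractions and $\cC$ is
bounded, this convergence extends by density to every $f\in C_0$.

Finally, take any sequence $\e\to0$ and let
$\zeta(T,f)=\limsup\|Z_{T/\e}f-P_Tf\|_\infty$. Comparing (\ref{rho}) with
(\ref{P}) and using Fatou's lemma, we get for all $T\ge0$ and $f\in C_0$
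\[
 \zeta(T,f)\le\int_0^T\zeta(S,\cC R_{T-S}f)\rd S,\qquad
 \zeta(T,f)\le2e^{CT}\|f\|_\infty .
\]
After $m$ iterations,
$\zeta(T,f)\le2e^{CT}\|f\|_\infty(\|\cC\|T)^m/m!$. Hence $\zeta=0$. This proves
Proposition \ref{prop:obs}, and with it the Main Theorem. \qed

\appendix

\section{The thermodynamic limit}\label{app:thermo}

\begin{proof}[Proof of Lemma \ref{lem:thermo}]
We treat $H_\Lambda$, $L\ge1$, and $H$ together, and refer to the latter as the
case $L=\infty$. Let $H^L$ denote the Hamiltonian. Let $\mathbf E$ be the partial
expectation over the field, taken in the Gibbs state if $L<\infty$ and in the
vacuum if $L=\infty$. In the interaction picture the coupling is $\la G(s)$, with
\[
 G(s)=\int e^{ise(p)}e^{-ik\cdot x}e^{-ise(p)}\,\Phi_k(s)\rd k .
\]
For $L<\infty$ and $L=\infty$ the field is, respectively,
\begin{align*}
 \Phi_k(s)&=iQ(k)\big(e^{is\om(k)}c_k^\dagger-e^{-is\om(k)}c_{-k}\big),\\
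 \Phi_k(s)&=\sum_\nu g(k,\nu)
   \big(e^{is\nu\om(k)}a^*_{k,\nu}+e^{-is\nu\om(k)}a_{-k,\nu}\big).
\end{align*}
In both cases Wick's rule holds: odd moments vanish, and even moments are sums
over pairings of products of the two-point function
\[
 \mathbf E\,\Phi_{k'}(s')\Phi_k(s)
 =\delta(k+k')\sum_\nu M(k,\nu)e^{-i\nu(s'-s)\om(k)} .
\]
The only dependence on $L$ is whether $k$ runs over $\Lambda^*$ or over $\R^d$.

Let $K_0=\sup_L\int M\rd\ka$, which is finite by (\ref{Mdec}). By Wick's rule, the
expectation of a product of $2j$ factors $G(s_i)$ has norm at most
$(2j-1)!!\,K_0^j$. Apply the Dyson expansion of $e^{-itH^L}$ to the square root of
the initial state. Its $j$-th term and its $j$-th remainder then have
Hilbert--Schmidt norm at most $(\la t)^j[(2j-1)!!\,K_0^j]^{1/2}/j!$, which is
summable in $j$. Consequently, if $L=\infty$ or $\e\xi\in\Lambda^*$,
\begin{multline*}
 \mathbf E\,e^{itH^L}\cO_\xi(f)e^{-itH^L}=\sum_{j,l\ge0}(i\la)^j(-i\la)^l\\
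 \times\iint\mathbf E\big[G(s_1)\cdots G(s_j)\,e^{ite(p)}\cO_\xi(f)e^{-ite(p)}\,
 G(s_l')\cdots G(s_1')\big]\rd s\rd s',
\end{multline*}
where $0<s_1<\dots<s_j<t$ and $0<s_1'<\dots<s_l'<t$.

Let $j+l=2m$ and fix a pairing. Move all exponentials of $x$ to the left, using
$b(p)e^{ik\cdot x}=e^{ik\cdot x}b(p+k)$. They cancel in pairs, except for
$e^{i\e\xi\cdot x}$. The pairing therefore contributes $\cO_\xi(\tilde f)$ to the
integrand, where
\begin{equation}\label{pairing}
 \tilde f(V)=\int e^{i\vartheta}f\Big(V-\sum_{i\in\mathcal I}k_i\Big)
 \prod_{i=1}^mM(\ka_i)\rd\ka_i .
\end{equation}
Here $\mathcal I$ is the set of pairs with one member on each side of the
observable. The phase $\vartheta$ is a real continuous function of $V$, $\xi$, the
$\ka_i$ and the times, and it does not depend on $L$.

Formula (\ref{pairing}) makes sense for all $\xi,V\in\R^d$. The terms of order
$2m$ have total supremum norm at most
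\[
 (2m-1)!!\,K_0^m\,\frac{(2\la t)^{2m}}{(2m)!}\,\|f\|_\infty
 =\frac{(2K_0\la^2t^2)^m}{m!}\,\|f\|_\infty .
\]
The series thus defines bounded operators $Z^{L,\xi}_t$ on $C_0$, strongly
continuous in $t$, with
\[
 \mathbf E\,e^{itH^L}\cO_\xi(f)e^{-itH^L}=\cO_\xi(Z_t^{L,\xi}f).
\]
Put $Z^\xi_t=Z_t^{\infty,\xi}$. Then (\ref{Z}) holds, and $Z_t^\xi$ is a
contraction because $\|\cO_\xi(f)\|=\|f\|_\infty$ for $L=\infty$.

Now let $J\in\cB$, and define $Z_t^LJ$ by applying $Z_t^{L,\xi}$ to
$\wh J(\xi,\cdot)$. The function
$(\xi,V)\mapsto e^{i\vartheta}\wh J(\xi,V-\sum_{i\in\mathcal I}k_i)$ represents an
element of $\cB$ of norm $\|J\|_\cB$, which depends continuously on the $\ka_i$
and the times. Since $M$ is continuous and satisfies (\ref{Mdec}), the
$\cB$-valued Riemann sums in (\ref{pairing}) converge to the integral as
$L\to\infty$. By dominated convergence in the times and in $m$, we have
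$Z_t^LJ\to Z_tJ$ in $\cB$. Finally,
$\br{J,W^\e_{\gamma_t}}=\br{Z_t^LJ,W^\e_{\gamma_0}}$ by (\ref{pair}), so
(\ref{thermo}) follows from the first bound in (\ref{Wbound}).
\end{proof}

\section{The stationary phase estimate}\label{app:phase}

\begin{proof}[Proof of Lemma \ref{lem:phase}]
The case $|u|\le1$ is trivial, and by complex conjugation we may assume $u\ge1$.
Put
\[
 \varrho=(u^{-1}+|\nabla\phi|^2)^{1/2},\qquad w=u^{-1}\varrho^{-2},\qquad
 v=w\nabla\phi .
\]
Then $(w+iv\cdot\nabla)e^{-iu\phi}=e^{-iu\phi}$. After two integrations by parts,
the integral equals $\int e^{-iu\phi}\mathcal L^2a\rd k$, where
$\mathcal La=wa-i\,\mathrm{div}(va)$. Since $\nabla^2\phi$ and $\nabla^3\phi$ are
bounded, for $\ell\le2$ we have
\[
 |\nabla^\ell v|\le Cu^{-1}(1+\varrho^{-1})^{1+\ell},\qquad
 |\nabla^\ell w|\le Cu^{-1}(1+\varrho^{-1})^{2+\ell},
\]
with constants depending on $c'$. Hence
$|\mathcal L^2a|\le Cu^{-2}(1+\varrho^{-4})\br k^{-2d}$. If $k_0$ is the minimum
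point of $\phi$, then $|\nabla\phi(k)|\ge c|k-k_0|$. Thus $\varrho^{-1}$ is
bounded for $|k-k_0|\ge1$, and
\[
 \int|\mathcal L^2a|\rd k
 \le C_{c,c'}u^{-2}\Big(1+\int_0^1\frac{y^{d-1}\rd y}{(u^{-1}+y^2)^2}\Big)
 \le C_{c,c'}u^{-3/2}.
\]
In the last step we used $y^{d-1}\le y^2$, which holds on $[0,1]$ because $d\ge3$.
\end{proof}

\end{document}
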